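\documentclass[onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Var}{\mathrm{Var}}
\begin{document}
\title{Distribution of the Casimir force in a Bose gas:\\ ensembles, Dirichlet walls, and interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the fluctuations of the thermal Casimir force in a Bose gas filling a $d$-dimensional slab of thickness $D$, wall size $L$ and volume $V$. For the ideal gas in the canonical ensemble, with Neumann, Dirichlet or mixed walls, the force is shown to be asymptotically Gaussian. Its variance per unit area is $k_BT(3p-K)/D$, where $p$ is the bulk pressure and $K$ the isothermal bulk modulus. For $d=3$ the error of the Gaussian approximation is $O(V^{-1/6})$, uniformly in $L\ge D$ and across the Bose-Einstein transition. In the grand canonical ensemble a Dirichlet wall can destroy the $1/D$ law in the condensed phase. For $d=3$ the distribution turns from Gaussian to exponential at $L\sim D^{3/2}$ and becomes Gaussian again at $\ln L\sim D$. For infinite walls the variance grows exponentially with $D$, and we find its amplitude. Finally, for bosons with a superstable pair interaction we prove that the $1/D$ law holds on average, with an amplitude bounded by the isothermal and the high-frequency moduli.
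\end{abstract}
\maketitle

\section{Introduction}
A fluid confined between two walls pushes on them with a force which differs from the one given by its bulk pressure. This difference, the thermal Casimir force, becomes long-ranged near a critical point \cite{Krech,DD}. For the ideal Bose gas its mean value is known for many boundary conditions \cite{MZ,DR}. With Dirichlet walls and in the presence of the condensate it decays like $1/D^2$, where $D$ is the distance between the walls \cite{NPT}.

Less is known about its fluctuations. In Gaussian field theories and lattice spin models the variance of the instantaneous force is dominated by a cutoff-dependent term which does not decay with $D$ \cite{BAFG,DK,GGD}. Napi\'orkowski and Pruszczyk \cite{NP} considered the force defined by the $D$-derivatives of the energy levels. For the grand canonical ideal Bose gas with Neumann walls they found that its variance per unit area behaves as
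\be\label{NP}
\sigma^2\simeq 3p\,k_BT/D ,
\ee
where $p$ is the bulk pressure. They left open the case of Dirichlet walls, and asked whether the canonical ensemble gives the same variance. The ensemble dependence of the mean force has been studied in field-theoretic models \cite{RSVDG,DRu}, but we know of no answer to either question. In this paper we answer both and determine the limiting distribution of the force. We also extend the $1/D$ law, in an averaged form, to interacting bosons.

We consider spinless bosons of mass $m$ in a box of volume $V=L^{d-1}D$, with $d\ge3$. In the case of the ideal gas we impose Neumann conditions on the lateral faces, as in \cite{NP}. The two walls are both of Neumann type ($\alpha=0$), of different types ($\alpha=1/2$), or both of Dirichlet type ($\alpha=1$). The modes are labeled by $k=({\bf l},j)$, where ${\bf l}\in\mathbb N_0^{d-1}$ and $j\in\mathbb N_0$, and their energies are
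\be
\beta\epsilon_k=\eta_L{\bf l}^2+x_j,\qquad x_j=\eta\,(j+\alpha)^2,\qquad \eta=\frac{\pi\lambda^2}{4D^2},\qquad \eta_L=\frac{\pi\lambda^2}{4L^2}.
\ee
Here $\beta=1/k_BT$, and $\lambda$ is the thermal de Broglie wavelength. With $\hat H=\sum_k\epsilon_k\hat n_k$ the force introduced in \cite{NP} reads
\be\label{F}
\hat F=-\frac{\partial\hat H}{\partial D}=\frac{2k_BT}{D}\,X,\qquad X=\sum_k x_j\,\hat n_k .
\ee
The Casimir force $\hat F-pL^{d-1}$ differs from $\hat F$ by a constant and has the same fluctuations. We keep $L$ finite and write
\be
\sigma^2=\Var(\hat F)/L^{d-1}.
\ee
Canonical quantities carry the subscript $N$. By the standardized force we mean $\hat F$ with its mean subtracted, divided by its standard deviation. For the ideal gas we assume $L\ge D\ge\lambda$. The limit $D\to\infty$ is taken at fixed temperature and mean density $n$, and $L$ may depend on $D$ in any way unless stated otherwise. The letters $c$ and $C$ denote positive constants independent of $L$ and $D$.

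\section{The force in the canonical ensemble}
We begin with the bulk properties that will be needed \cite{ZUK}. Let $g_\kappa(z)=\sum_{r\ge1}z^r/r^\kappa$ and $n_c=\zeta(d/2)/\lambda^d$. For $n<n_c$ the fugacity $z$ solves $n\lambda^d=g_{d/2}(z)$. For $n\ge n_c$ one has $z=1$, and the condensate density is $n_0=n-n_c$. The pressure and the isothermal bulk modulus are
\be
p=\frac{k_BT}{\lambda^d}\,g_{\frac d2+1}(z),\qquad
K=n\frac{\partial p}{\partial n}=\frac{k_BT}{\lambda^d}\,\frac{g_{\frac d2}(z)^2}{g_{\frac d2-1}(z)}\quad(n<n_c),
\ee
and $K=0$ for $n>n_c$. For $d=3,4$ the modulus is continuous and vanishes at $n_c$. For $d\ge5$ it jumps at $n_c$, and we exclude this single state when taking $D\to\infty$ in the canonical ensemble.

In the finite box we choose the chemical potential $\mu$ so that $\langle\hat N\rangle=N=nV$, and put
\be
s=x_0-\beta\mu>0,\qquad y_j=x_j-x_0=\eta\,j(j+2\alpha),\qquad \tau_k=s+\eta_L{\bf l}^2+y_j .
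\ee
In the grand canonical ensemble the $\hat n_k$ are independent geometric variables. Their means are $\nu_k=\nu(\tau_k)$, where $\nu(\tau)=1/(e^\tau-1)$, and their variances are $v_k=\nu_k(1+\nu_k)$. The largest mean is $\nu_0=\nu(s)$. The canonical ensemble is obtained by conditioning on $\hat N=N$. We define
\be\label{S}
\cV=\frac V{\lambda^d},\qquad S_r=\sum_k y_j^{\,r}v_k,\qquad \bar y=\frac{S_1}{S_0},\qquad
W=\sum_k(y_j-\bar y)^2v_k=S_2-\frac{S_1^2}{S_0}.
\ee

Our first result is the following estimate, proved in parts A and B of the Appendix. Suppose that $n\lambda^d\ge c_0>0$. There are constants $\delta_0$ and $C$, depending only on $d$ and $c_0$, such that for all complex $t$ with $|t|\le1$
\be\label{main}
\left|\Big\langle \exp\Big(t\,\frac{X-\langle X\rangle}{\sqrt W}\Big)\Big\rangle_{N}-e^{t^2/2}\right|\le C\delta
\qquad\text{whenever}\qquad
\delta\equiv\left[\cV^{-1/2}+\frac{(1+\nu_0)\,\cV^{3/2}}{S_0^2}\right]^{1/3}\le\delta_0 .
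\ee
Here $\langle X\rangle$ is the grand canonical mean. The parameter $\delta$ tends to zero as $D\to\infty$. For $d=3$ one has the stronger property
\be\label{d3}
\delta\le C\,\cV^{-1/6}\qquad\text{for all } L\ge D\ge\lambda\ \text{ and all }\ n\lambda^3\ge c_0 .
\ee

By Cauchy's formula, Eq.~(\ref{main}) implies that each moment of $(X-\langle X\rangle)/\sqrt W$ differs from the corresponding Gaussian moment by $O(\delta)$. The standardized force therefore converges in distribution to a standard Gaussian variable, and
\be\label{varN}
\Var_N(\hat F)=\Big(\frac{2k_BT}{D}\Big)^2\,W\,[1+O(\delta)] .
\ee
Inserting the limits of the sums $S_r$, given in Eq.~(\ref{Slim}), we obtain for all three types of walls
\be\label{can}
\sigma_N^2=\frac{k_BT}{D}\,\big[3p-K+o(1)\big],\qquad D\to\infty .
\ee
Below the critical density the canonical amplitude is thus smaller than the one in Eq.~(\ref{NP}) by the factor $1-K/3p$, which tends to $2/3$ in the classical limit. In the condensed phase the two amplitudes coincide.

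For $d=3$, Eq.~(\ref{d3}) also allows us to take $L\to\infty$ at fixed $D$. Each band $j$ is then a planar gas. It contains $(L/\lambda)^2h(s+y_j)$ particles on average, where $h(\tau)=-\ln(1-e^{-\tau})$, and the variance of this number is $(L/\lambda)^2\nu(s+y_j)$. Hence $s$ is the positive root of
\be\label{slabs}
n\lambda^2D=\sum_{j\ge0}h(s+y_j),
\ee
and at every thickness $D\ge\lambda$
\be
\lim_{L\to\infty}\sigma_N^2=\Big(\frac{2k_BT}{\lambda D}\Big)^2
\left[\sum_jy_j^2\,\nu(s+y_j)-\frac{\big(\sum_jy_j\,\nu(s+y_j)\big)^2}{\sum_j\nu(s+y_j)}\right].
\ee

We note that $W=\Var X-\mathrm{Cov}(X,\hat N)^2/\Var\hat N$ is the classical expression of Lebowitz, Percus and Verlet \cite{LPV}. Its usual derivation requires $\hat N$ to be nearly Gaussian in the grand canonical ensemble, which fails when the ground state is macroscopically occupied. The canonical ensemble has its own anomalies in three dimensions. The condensate number is not Gaussian \cite{CD} (see \cite{DL} for its large deviations), and the critical fluctuations are sensitive to the boundary \cite{Vogel}. Eqs.~(\ref{main},\ref{d3}) show that the force inherits none of these anomalies at leading order.

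\section{The force in the grand canonical ensemble}
We now split $X$ into two independent parts,
\be
X=X_>+x_0\hat N_\parallel,\qquad X_>=\sum_{k:\,j\ge1}x_j\hat n_k,\qquad \hat N_\parallel=\sum_{\bf l}\hat n_{({\bf l},0)} .
\ee
The details are given in part C of the Appendix. The first part is always asymptotically Gaussian, with variance $\frac34g_{d/2+1}(z)\cV\,[1+o(1)]$. The second part vanishes for $\alpha=0$ and is negligible for $n<n_c$. In these two cases the force is Gaussian and Eq.~(\ref{NP}) holds for any $L\ge D$.

For the rest of this section let $\alpha>0$ and $n>n_c$. For $d=3$ we assume that the limit
\be
\gamma=\lim_{D\to\infty}\frac{2\ln(L/\lambda)}{n_0\lambda^2D}\in[0,\infty]
\ee
exists, and for $d\ge4$ we set $\gamma=0$. When $\gamma<1$, the relevant scaling variable is
\be\label{R}
R=\frac{\pi\alpha^2\,(1-\gamma)\,n_0\lambda^d}{2\sqrt{3\zeta(\frac d2+1)}}\,
\Big(\frac L\lambda\Big)^{\frac{d-1}2}\Big(\frac\lambda D\Big)^{\frac32},
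\ee
and the variance takes the form
\be\label{gcvar}
\sigma^2=\frac{3p\,k_BT}{D}\,(1+R^2)\,[1+o(1)] .
\ee
If $R$ has a limit in $[0,\infty]$, then the standardized force converges in distribution to
\be\label{gclaw}
\frac{\mathcal G+R\,(\mathcal E-1)}{\sqrt{1+R^2}} ,
\ee
where $\mathcal G$ is a standard Gaussian variable and $\mathcal E$ is an independent exponential variable with unit mean. For $R=\infty$ this expression is read as $\mathcal E-1$.

When $d=3$ and $\gamma>1$, the standardized force is again asymptotically Gaussian, but now
\be\label{gcexp}
\ln\big(\beta^2\lambda^4\sigma^2\big)=n_0\lambda^2D\,[1+o(1)] .
\ee
If the limit $L\to\infty$ is taken first, as in \cite{NP}, the amplitude can be found as well:
\be\label{slab}
\lim_{L\to\infty}\frac{\sigma^2}{(k_BT)^2}=e^{\,n_0\lambda^2D}\,[1+o(1)]\times
\begin{cases}
\dfrac{2\pi^{3/2}}{\lambda D^3}, & \alpha=1,\\[3mm]
\dfrac{\pi^2}{8D^4}, & \alpha=1/2 .
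\end{cases}
\ee

A three-dimensional condensed gas with a Dirichlet wall thus passes through three regimes as the walls are enlarged.
\begin{itemize}
\item For $L/\lambda\ll(D/\lambda)^{3/2}$ the force is Gaussian and the two ensembles agree.
\item For $L/\lambda\gg(D/\lambda)^{3/2}$ and $\gamma<1$ the force is exponentially distributed. Its standard deviation equals the mean force exerted by the particles in the ground state.
\item For $\gamma>1$ the force is Gaussian and its variance grows exponentially with $D$.
\end{itemize}
The canonical result, Eq.~(\ref{can}), is the same in all three regimes. For $d=4$, Eq.~(\ref{gclaw}) gives a nontrivial mixture already at fixed $L/D$, and for $d\ge5$ the law is always exponential. For $d\ge4$ and large fixed $D$, the variance $\sigma^2$ diverges as $L\to\infty$.

The mechanism behind these regimes is known from studies of the particle number. The exponential variable is the Kac distribution of the condensate \cite{ZUK}. The threshold $\gamma=1$ corresponds to the second critical density of exponentially anisotropic boxes \cite{vdB,BZ}, below which the condensate spreads over many modes; see \cite{PZ} for the canonical gas in other anisotropic boxes. A Dirichlet wall transmits these number fluctuations to the force because $x_0\neq0$.

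\section{The force in an interacting gas}
We now add the interaction $U=\sum_{a<b}\phi({\bf r}_a-{\bf r}_b)$ to the kinetic energy $\hat H_0$ and work at fixed $T$ and $\mu$. The pair potential $\phi$ is even, twice continuously differentiable, of finite range $r_0$, and superstable \cite{Ruelle}. The last condition means that
\be\label{ss}
U\ge A_1\sum_iN_i^2-A_2N,\qquad A_1>0,\quad A_2\ge0,
\ee
where $N_i$ are the particle numbers in the cells of a cubic grid of spacing $r_0$. Every such potential with $\phi\ge0$ and $\phi(0)>0$ is superstable, and attractive parts are allowed as long as Eq.~(\ref{ss}) holds. Each face of the box may be of Dirichlet or Neumann type, and $L,D\ge\max(\lambda,r_0)$.

We rescale the normal coordinate by $D$, so that $\hat H(D)=\hat H_0+U$ acts on a fixed Hilbert space. In the original variables
\be\label{derH}
D\,\partial_D\hat H=-2\hat H_{0\perp}+\sum_{a<b}r^\perp_{ab}\,\partial_\perp\phi,\qquad
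D^2\partial_D^2\hat H=6\hat H_{0\perp}+\sum_{a<b}(r^\perp_{ab})^2\,\partial_\perp^2\phi ,
\ee
where $\perp$ marks the normal component. We define
\be
\hat F=-\sum_E\Pi_E\,(\partial_D\hat H)\,\Pi_E ,
\ee
where $\Pi_E$ are the spectral projections of $\hat H$. The eigenvalues of $\hat F$ are the slopes $-\partial E/\partial D$ of the energy levels, so that for $\phi=0$ we recover Eq.~(\ref{F}). Equivalently, $\hat F$ is the infinite-time average of $-\partial_D\hat H$. It should not be confused with the instantaneous force of \cite{BAFG,DK,GGD}. We put
\be
P=\frac{\langle\hat F\rangle}{L^{d-1}}=-\frac1{L^{d-1}}\frac{\partial\Omega}{\partial D},\qquad
M=\frac{D^2\langle\partial_D^2\hat H\rangle}{V},\qquad
\overline f=\frac1{\ln\theta}\int_D^{\theta D}f(D')\,\frac{dD'}{D'} .
\ee
Here $\Omega=-k_BT\ln\Xi$ is the grand canonical potential, and $\theta>1$ is fixed but may be arbitrarily close to $1$. The quantity $M$ is the quantum counterpart of the high-frequency longitudinal modulus \cite{ZM}.

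For all $T>0$ and $\mu$, and uniformly in $L$ and $D$, we shall show that
\be\label{int1}
\overline{D\sigma^2}\le C .
\ee
Suppose in addition that $-\Omega/V$ converges to a bulk pressure $p(T,\mu)$ as $L,D\to\infty$. For Dirichlet conditions on all faces this is the standard consequence of the superadditivity of $\ln\Xi$ for boxes separated by corridors of width $r_0$ \cite{Ruelle}. For the other conditions we take it as a hypothesis. Then, as $L,D\to\infty$,
\be\label{int2}
\limsup\,\big(\,\overline{D\sigma^2}-k_BT\,\overline M\,\big)\le0,\qquad\qquad
\liminf\,\frac1{\Delta\mu}\int_{\mu_1}^{\mu_2}\overline{D\sigma^2}\,d\mu\ \ge\ k_BT\,\frac{(\Delta p)^2}{\Delta n\,\Delta\mu}>0 .
\ee
Here $\mu_1<\mu_2$ are any two points at which $n=\partial p/\partial\mu$ exists, and $\Delta$ denotes the increment between them. Where $p$ is smooth, the lower bound tends to $k_BTK$ as $\Delta\mu\to0$. On average, therefore, the variance is exactly of order $1/D$, and $\beta D\sigma^2$ lies between $K$ and $M$. No assumption is made about the phase of the gas. The upper bound is attained in Eq.~(\ref{NP}), because $M=3P$ for the ideal gas.

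The proof starts from two facts established in part D of the Appendix: $\Xi$ is twice continuously differentiable in $D$, and $|P|$, $|M|$ and $n_D=\langle\hat N\rangle/V$ are bounded by a constant. Let $|i\rangle$ be a common eigenbasis of $\hat H(D)$, $\hat N$ and $\hat F$. The Peierls inequality gives
\be
\Xi(D')\ge\sum_i\exp\big(-\beta\langle i|\hat H(D')-\mu\hat N|i\rangle\big),
\ee
with equality at $D'=D$. Comparing the second logarithmic derivatives of both sides at this point, we find $\partial_D^2\ln\Xi\ge\beta^2\Var(\hat F)-\beta\langle\partial_D^2\hat H\rangle$, that is,
\be\label{key}
0\le\sigma^2\le k_BT\Big(\frac MD+\frac{\partial P}{\partial D}\Big).
\ee
This inequality takes the place of the stress-fluctuation identity known for classical systems \cite{SHH} and used for the ideal gas in \cite{NP}. The derivative $\partial P/\partial D$ is hard to control pointwise, but it can be integrated:
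\be\label{intkey}
\overline{D\sigma^2}\le k_BT\left[\,\overline M+\frac{P(\theta D)-P(D)}{\ln\theta}\right].
\ee
This proves Eq.~(\ref{int1}).

Eq.~(\ref{key}) also shows that $P+C\ln D$ is nondecreasing in $D$. For any $\theta'>1$, the arithmetic means of $P$ over $[D/\theta',D]$ and over $[D,\theta'D]$ are difference quotients of $-\Omega/L^{d-1}$, and hence tend to $p$. It follows that $\limsup|P-p|\le C\ln\theta'$. Since $\theta'$ is arbitrary, $P\to p$, and Eq.~(\ref{intkey}) gives the first inequality in Eq.~(\ref{int2}).

For the second inequality we project $\hat F$ on the conserved quantity $\hat N$, as in Mazur's bound \cite{Mazur}. We have $\partial_\mu P=\beta\,\mathrm{Cov}(\hat F,\hat N)/L^{d-1}$ and $\partial_\mu n_D=\beta\,\Var(\hat N)/V$. The Schwarz inequality gives $(\partial_\mu P)^2\le\beta D\sigma^2\,\partial_\mu n_D$. We take the square root, integrate over $\mu$, average over the thickness and use the Schwarz inequality once more:
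\be
\big(\overline{\Delta P}\big)^2\le\beta\;\overline{\Delta n_D}\int_{\mu_1}^{\mu_2}\overline{D\sigma^2}\,d\mu .
\ee
Here $\overline{\Delta P}\to\Delta p$, while $\overline{\Delta n_D}\to\Delta n$ by the convexity of $-\Omega$ in $\mu$. Finally, $p$ is convex in $\mu$, is positive by superadditivity, and vanishes as $\mu\to-\infty$ by Eq.~(\ref{ss}). It is therefore strictly increasing, so that $\Delta p>0$. Eq.~(\ref{int1}) then forces $\Delta n>0$, which completes the proof.

\section{Summary}
We determined the limiting distribution of the Casimir force in an ideal Bose gas for three types of walls and in two ensembles. At fixed particle number the force is Gaussian, with variance $k_BT(3p-K)/D$ per unit area. In three dimensions the Gaussian approximation is uniform in the aspect ratio and across the transition. This settles the question of equivalence raised in \cite{NP}. The two ensembles give different variances below the critical density. Above it they agree for Neumann walls, while in the presence of a Dirichlet wall they agree only if $(L/\lambda)^{d-1}\ll(D/\lambda)^3$. For infinite Dirichlet walls in three dimensions the grand canonical variance grows like $D^{-3}e^{n_0\lambda^2D}$. We also showed that a superstable interaction removes this growth, at least on average over $D$, and leads to an averaged $1/D$ law in any phase.

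We have not treated the borderline case $\gamma=1$, the canonical state $n=n_c$ for $d\ge5$, or the grand canonical state $n=n_c$ with a Dirichlet wall. It also remains open whether the bounds for the interacting gas hold without averaging, and whether the force is then Gaussian.

\section{Appendix}
\subsection{Sums over the modes}
We use throughout that $\eta_L\le\eta<1$ and $\eta j^2\le y_j\le3\eta j^2$. Since $\nu_k\le\nu_0e^{s-\tau_k}$, we have $N\le2^d\nu_0\cV$. Hence $\nu_0\ge2^{-d}c_0$ and $s\le C$. The variance $v_k$ decreases with $\tau_k$, so comparison of the sum with an integral gives
\be\label{S0}
S_0\ge3^{-1/2}\,\cV\,g_{\frac d2-1}(e^{-s})\ge c\cV .
\ee

We call a mode low if $\eta_L{\bf l}^2+y_j<\eta$. The low modes have $j=0$, and there are at most $(2L/D)^{d-1}=o(\cV)$ of them. Let $\sum'$ denote the sum over the remaining modes. To each of these we assign the cell of vectors ${\bf q}=(\sqrt{\eta_L}\,{\bf l}',\sqrt\eta\,j')$, where $({\bf l}',j')\in({\bf l},j)+[0,1]^d$. The cell has volume $(\pi/4)^{d/2}/\cV$, and within it
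\be
q^2\le2(\eta_L{\bf l}^2+\eta j^2)+2d\eta\le(2d+2)\,\tau_k .
\ee
Suppose that $|f(\tau,y)|\le C\tau^{-1}e^{-\tau/4}$ for $0\le y\le\tau$. The function $q^{-2}e^{-cq^2}$ is integrable for $d\ge3$, and therefore
\be\label{riem}
{\sum}'\,|f(\tau_k,y_j)|\le C\cV,\qquad
\frac1\cV{\sum}'f(\tau_k,y_j)\ \longrightarrow\ \pi^{-d/2}\int_{\mathbb R^d}d^dq\,f(s_\infty+q^2,q_d^2).
\ee
The second statement holds by dominated convergence when $f$ is continuous, $D\to\infty$ and $s\to s_\infty$. It remains true if the sum is restricted to $j\ge1$.

Eq.~(\ref{riem}) gives $S_1,S_2\le C\cV$, and thus $\bar y\le C\cV/S_0\le C$. For $f=\nu$ it shows that the modes which are not low carry the density $g_{d/2}(e^{-s_\infty})/\lambda^d$. The low modes are negligible if $s_\infty>0$. Hence $e^{-s}\to z$ at every density, and for $n>n_c$ the low modes hold $n_0V[1+o(1)]$ particles. Expanding $v_k=\sum_{r\ge1}re^{-r\tau_k}$ we obtain
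\be\label{Slim}
\frac{S_2}\cV\to\frac34\,g_{\frac d2+1}(z),\qquad
\frac{S_1}\cV\to\frac12\,g_{\frac d2}(z),\qquad
\frac{S_0}\cV\to\begin{cases}g_{\frac d2-1}(z),&n<n_c,\\ \infty,&n\ge n_c .\end{cases}
\ee
For $d=3,4$ the divergence of $S_0/\cV$ follows from Eq.~(\ref{S0}). For $n>n_c$ and any $d$ it follows from the Schwarz inequality on the low modes, which gives $S_0\ge c\,(n_0V)^2(D/L)^{d-1}=c\,n_0^2\lambda^dD^d\,\cV$. The remaining case, $d\ge5$ and $n=n_c$, is the one we have excluded.

We also need a lower bound on $W$. Among the modes with $\eta_L{\bf l}^2\le1$, consider those with $y_j\le1$ and those with $2\le y_j\le100$. Each of the two sets contains at least $c\cV$ modes, and $v_k\ge c$ on both. On at least one of them $|y_j-\bar y|\ge1/2$ throughout. Thus
\be\label{W}
W\ge c\cV .
\ee

We can now estimate $\delta$. For $d=3$, Eq.~(\ref{S0}) gives $S_0^2\ge c\cV^2/s$, while $1+\nu_0\le C/s$. This proves Eq.~(\ref{d3}). For any $d$ and $n<n_c$, $\nu_0$ is bounded and $\delta^3\le C\cV^{-1/2}$. For $n\ge n_c$ we use $1+\nu_0\le2\sqrt{S_0}$ to get $\delta^3\le\cV^{-1/2}+2(\cV/S_0)^{3/2}\to0$.

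\subsection{Conditioning on the particle number}
We first prove a statement valid for an arbitrary spectrum. Let $\hat n_k$ be independent geometric variables with means $\nu_k$, let $N=\sum_k\nu_k$ be a positive integer, and let $S=\sum_kv_k\ge1$. Let $a_k$ be real numbers, and put
\be\label{hyp}
G=\sum_ka_k(\hat n_k-\nu_k),\qquad
\delta_a^3=\sum_k|a_k|^3e^{3|a_k|}\,\nu_k(1+\nu_k)^2 .
\ee
Assume that $\sum_ka_kv_k=0$ and $\sum_ka_k^2v_k=1$. We claim that if $\delta_a$ is smaller than an absolute constant, then
\be\label{lemma}
\big|\langle e^{tG}\rangle_N-e^{t^2/2}\big|\le C\delta_a\qquad\text{for }|t|\le1,
\ee
with an absolute constant $C$. The proof uses the usual contour representation of the canonical ensemble. The Gaussian saddle-point approximation is known to fail for a condensed gas \cite{HK}, so we avoid it and use a contour on which the integrand decays for every spectrum.

Let $w=1+\chi$ and $u_k=\nu_kw/(1-\nu_k\chi)$. The generating function of the geometric law gives
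\be\label{cont}
\big\langle e^{tG}\,{\bf 1}_{\hat N=N}\big\rangle=\oint\frac{dw}{2\pi i\,w}\,\Phi\,e^{\Psi},\qquad
\Phi=w^{-N}\prod_k\frac1{1-\nu_k\chi},\qquad
\Psi=\sum_k\big[f_k(ta_k)-ta_k\nu_k\big],
\ee
where $f_k(x)=-\ln[1-u_k(e^x-1)]$ and the contour is a small circle around $w=0$. Consider the disc $|w|\le\sqrt7/2$ with the sector $|\arg\chi|<\pi/3$ removed. In this region
\be\label{den}
|1-\nu_k\chi|\ge\tfrac{\sqrt3}2\max(1,\nu_k|\chi|),\qquad |u_k|\le2\nu_k .
\ee
Since $\nu_k|a_k|e^{|a_k|}\le\delta_a$, we have $|u_k(e^x-1)|\le2\delta_a\le1/2$ for $|x|\le|a_k|$. The integrand is therefore analytic in the region except at $w=0$, and we may move the contour to its boundary. This boundary consists of the two segments $\chi=\rho e^{\pm i\pi/3}$, $0\le\rho\le1/2$, and an arc of the circle $|w|=\sqrt7/2$. All estimates will be expressed through
\be\label{Q}
Q(\rho)=\sum_k\frac{v_k\rho^2}{1+\nu_k\rho}\ \ge\ \frac{S\rho^2}{1+\sqrt S\rho}\ \ge\ \sqrt S\rho-1 ,
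\ee
where we used $\nu_k\le\sqrt S$.

We first bound $\Phi$. On the segments
\be
-2\ln|\Phi|=\sum_k\Big[\ln(1-\nu_k\rho+\nu_k^2\rho^2)+\nu_k\rho\Big]+\sum_k\nu_k\Big[\ln(1+\rho+\rho^2)-\rho\Big].
\ee
By differentiation one checks that $\ln(1-x+x^2)+x\ge x^2/[2(1+x)]$ for $x\ge0$, and that $\ln(1+\rho+\rho^2)-\rho\ge\rho^2/7$ for $0\le\rho\le1/2$. Hence $|\Phi|\le e^{-Q(\rho)/14}$. On the arc each factor $|1+\nu_k-\nu_kw|$ increases with $|\arg w|$, so that $|\Phi|\le e^{-Q(1/2)/14}$. There $1/2\le|\chi|\le5/2$, and $Q(|\chi|)\le25\,Q(1/2)$ because $Q(\rho)/\rho^2$ is decreasing. On the whole contour, therefore,
\be\label{Phi}
|\Phi|\le e^{-Q(|\chi|)/350}.
\ee

Next we expand $\Psi$. One has $f_k'(0)=u_k$, $f_k''=f_k'(1+f_k')$ and $f_k'''=f_k'(1+f_k')(1+2f_k')$, and $|f_k'|\le4\nu_ke^{|a_k|}$ for $|x|\le|a_k|$. Moreover,
\be
u_k-\nu_k=\frac{v_k\chi}{1-\nu_k\chi},\qquad u_k(1+u_k)=\frac{v_kw}{(1-\nu_k\chi)^2}.
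\ee
Taylor's formula and the two conditions on $a_k$ give
\be
\Psi-\frac{t^2}2=t\sum_k\frac{a_k\nu_k\,v_k\chi^2}{1-\nu_k\chi}
+\frac{t^2}2\sum_ka_k^2v_k\,\frac{\chi+2\nu_k\chi-\nu_k^2\chi^2}{(1-\nu_k\chi)^2}+O(\delta_a^3).
\ee
By Eq.~(\ref{den}) the first sum is bounded by $C\delta_aQ(|\chi|)$. By Eq.~(\ref{den}) and H\"older's inequality the second is bounded by
\be
C|\chi|\sum_ka_k^2v_k(1+\nu_k)\le C|\chi|\,\delta_a^2\Big[\sum_kv_k(1+\nu_k)\Big]^{1/3}\le C\delta_a^2\sqrt S\,|\chi| .
\ee
With Eq.~(\ref{Q}) we conclude that $|\Psi-t^2/2|\le C\delta_a[1+Q(|\chi|)]$.

For small $\delta_a$ the decay of $\Phi$ dominates the growth of $e^\Psi$. Let $\mathcal P(r)$ be the probability that $\hat N=r$. Subtracting from Eq.~(\ref{cont}) its value at $t=0$ multiplied by $e^{t^2/2}$, we get
\be\label{num}
\Big|\big\langle e^{tG}{\bf 1}_{\hat N=N}\big\rangle-e^{t^2/2}\,\mathcal P(N)\Big|
\le C\delta_a\oint e^{-c\sqrt S|\chi|}\,|dw|\le\frac{C\delta_a}{\sqrt S}.
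\ee
It remains to bound $\mathcal P(N)$ from below, which we do by a standard entropy argument. Geometric laws are log-concave, and this property is preserved by convolutions \cite{Hoggar} and by limits. Since $N$ is the mean of $\hat N$, Jensen's inequality gives $\ln\mathcal P(N)\ge\sum_r\mathcal P(r)\ln\mathcal P(r)$. The right-hand side is minus the entropy of $\hat N$. This entropy equals the differential entropy of $\hat N$ plus an independent variable uniform on $[0,1]$, and so does not exceed that of a Gaussian variable with variance $S+1/12$. Thus
\be
\mathcal P(N)\ge\big[2\pi e\,(S+1/12)\big]^{-1/2}.
\ee
Dividing Eq.~(\ref{num}) by $\mathcal P(N)$ proves Eq.~(\ref{lemma}).

To obtain Eq.~(\ref{main}) we take $a_k=(y_j-\bar y)/\sqrt W$. Both conditions on $a_k$ hold, and $G=(X-\langle X\rangle)/\sqrt W$ when $\hat N=N$. The assumption $\delta\le\delta_0$ makes $\cV$ large, so that Eq.~(\ref{W}) and $\bar y\le C$ give $3|a_k|\le1+y_j/2$. Hence
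\be
\delta_a^3\le\frac C{\cV^{3/2}}\left[\sum_ky_j^3\,e^{y_j/2}\nu_k(1+\nu_k)^2+\bar y^3\sum_ke^{y_j/2}\nu_k(1+\nu_k)^2\right].
\ee
By Eq.~(\ref{riem}) the first sum is at most $C\cV$. In the second sum the modes with $y_j\le1$ contribute at most $2(1+\nu_0)S_0$, and the others at most $C\cV\le CS_0$. Since $\bar y\le C\cV/S_0$, we arrive at $\delta_a\le C\delta$.

\subsection{The lowest band}
We first dispose of $X_>$. For $j\ge1$ one has $x_0\le\eta\le y_j$, so that $\Var X_>=S_2+O(\eta\cV)$. The third absolute central moment of $\hat n_k$ is at most $3v_k(1+\nu_k)$. By Eq.~(\ref{riem}) the Lyapunov ratio of $X_>$ is then $O(\cV^{-1/2})$, and $X_>$ is asymptotically Gaussian. For $n<n_c$ the variance of $x_0\hat N_\parallel$ is $O(\eta^2\cV)$, which is negligible. For $n>n_c$ we have $s\to0$, and Eq.~(\ref{riem}) gives $\langle\hat N_\parallel\rangle=n_0V[1+o(1)]$.

Let $n>n_c$ and $d\ge4$. The cell argument of part A, applied in $d-1\ge3$ dimensions, shows that the modes $({\bf l},0)$ with ${\bf l}\ne0$ hold $O\big((L/\lambda)^{d-1}\big)=o(\cV)$ particles. Each of them has $\nu_k\le1/\eta_L$, so their total variance is $O\big((L/\lambda)^{d+1}\big)=o(\cV^2)$. Thus $\nu_0=n_0V[1+o(1)]$, and the ground state dominates the variance of $\hat N_\parallel$.

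Let now $d=3$ and $\cA=(L/\lambda)^2=\pi/4\eta_L$. Comparison with an integral shows that $\sum_{{\bf l}\ne0}\nu(s+\eta_L{\bf l}^2)$ lies between $\cA\,h(s+2\eta_L)$ and $\cA\,h(s+\eta_L)+C\cA$. Therefore
\be\label{band}
n_0\lambda^2D\,[1+o(1)]=\frac{\nu_0}{\cA}+\ln\frac1{s+\eta_L}+O(1).
\ee
If $\gamma<1$, the logarithm is at most $[\gamma+o(1)]\,n_0\lambda^2D$. Hence $\nu_0/\cA\to\infty$ and $s=o(\eta_L)$, and Eq.~(\ref{band}) gives $\nu_0=[1-\gamma+o(1)]\,n_0V$. The variance of the other modes of the band is at most $\sum_{{\bf l}\ne0}(\eta_L{\bf l}^2)^{-2}=O(\cA^2)=o(\nu_0^2)$.

In both cases $\Var\hat N_\parallel=\nu_0^2[1+o(1)]$. A geometric variable divided by its diverging mean tends to $\mathcal E$, so that $(\hat N_\parallel-\langle\hat N_\parallel\rangle)/\nu_0$ converges in distribution to $\mathcal E-1$. The ratio $x_0\nu_0/\sqrt{\Var X_>}$ equals $R\,[1+o(1)]$. This proves Eqs.~(\ref{gcvar},\ref{gclaw}).

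If $\gamma>1$, Eq.~(\ref{band}) gives $s+\eta_L\ge e^{-n_0\lambda^2D[1+o(1)]}\gg\eta_L$. Hence $\cA s\to\infty$, $\nu_0/\cA\to0$ and $\ln(1/s)=n_0\lambda^2D[1+o(1)]$. The sum $\sum_{\bf l}v_{({\bf l},0)}$ differs from the corresponding integral $\cA\,\nu(s)$ by at most the contribution of the two axes, which is $O(s^{-2}+\cA^{1/2}s^{-3/2})$. It follows that $\Var\hat N_\parallel=(\cA/s)[1+o(1)]$. The Lyapunov ratio of $\hat N_\parallel$ is $O\big(\nu_0/\sqrt{\Var\hat N_\parallel}\big)=O\big((\cA s)^{-1/2}\big)\to0$. Since $x_0^2\cA/s\gg\cV$, the lowest band dominates $X$. This proves the Gaussian limit and Eq.~(\ref{gcexp}).

For infinite walls $s$ solves Eq.~(\ref{slabs}), and
\be\label{slabvar}
\lim_{L\to\infty}\sigma^2=\Big(\frac{2k_BT}{\lambda D}\Big)^2\sum_{j\ge0}x_j^2\,\nu(s+y_j).
\ee
To find $s$ we write $h(y)=\ln(1+1/y)+b(y)$. The function $b$ is smooth on $[0,\infty)$, vanishes at $0$, and its $r$th derivative is $O(y^{-1-r})$ for large $y$. The Euler-Maclaurin formula gives $\sum_{j\ge1}b(y_j)=\int_0^\infty b(\eta u^2)\,du+O(\sqrt\eta)$. With $\kappa^2=1/\eta-\alpha^2$, the product formula for the Gamma function and Stirling's formula give
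\be
\sum_{j\ge1}\ln\Big(1+\frac1{y_j}\Big)=\ln\frac{\Gamma(1+2\alpha)}{|\Gamma(1+\alpha+i\kappa)|^2}
=\frac\pi{\sqrt\eta}+\Big(\alpha+\frac12\Big)\ln\eta+\ln\frac{\Gamma(1+2\alpha)}{2\pi}+o(1).
\ee
Since $\pi/\sqrt\eta=\int_0^\infty\ln(1+1/\eta u^2)\,du$ and $\int_0^\infty h(\eta u^2)\,du=n_c\lambda^2D$, we obtain
\be
\sum_{j\ge1}h(y_j)=n_c\lambda^2D+\Big(\alpha+\frac12\Big)\ln\eta+\ln\frac{\Gamma(1+2\alpha)}{2\pi}+o(1).
\ee
Eq.~(\ref{slabs}) now shows that $h(s)\ge n_0\lambda^2D-O(\ln(D/\lambda))$, so $s$ is exponentially small. Setting $s=0$ in the terms with $j\ge1$ then causes an error of at most $s\sum_{j\ge1}1/y_j=O(s/\eta)\to0$. Consequently
\be
\frac1s=\frac{2\pi}{\Gamma(1+2\alpha)}\,\eta^{-\alpha-\frac12}\,e^{n_0\lambda^2D}\,[1+o(1)] .
\ee
The term $j=0$ in Eq.~(\ref{slabvar}) equals $\alpha^4\eta^2s^{-1}[1+o(1)]$, while the remaining terms sum to $O(D/\lambda)$. This gives Eq.~(\ref{slab}).

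\subsection{Bounds for the interacting gas}
The number of pairs of particles within distance $r_0$ is at most $3^d\sum_iN_i^2$. By Eq.~(\ref{ss}), each of the two operators in Eq.~(\ref{derH}) therefore lies between $-C\hat H_+$ and $C\hat H_+$, where $\hat H_+=\hat H_0+U+A_2\hat N$. The box meets at most $CV$ cells, so $U+A_2\hat N\ge c\hat N^2/V$. It follows that
\be\label{low}
\hat H-\mu\hat N\ \ge\ \tfrac12\hat H_++k_BT\hat N-CV\ \ge\ \tfrac12\hat H_0+k_BT\hat N-CV ,
\ee
uniformly for $\mu$ in bounded intervals. Comparison with an ideal gas at negative chemical potential gives $\ln\Xi(\beta/2,\mu)\le CV$, while the empty state gives $\ln\Xi(\beta,\mu)\ge0$. By the convexity of $\ln\Xi$ in $\beta$,
\be
\tfrac\beta2\,\langle\hat H-\mu\hat N\rangle\le\ln\Xi(\beta/2,\mu)-\ln\Xi(\beta,\mu)\le CV .
\ee
Eq.~(\ref{low}) then yields $\langle\hat H_+\rangle\le CV$ and $\langle\hat N\rangle\le CV$. Hence $|P|$, $|M|$ and $n_D$ are bounded.

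At fixed $N$, the operators $\partial_D\hat H$ and $\partial_D^2\hat H$ are bounded relative to $\hat H$ and continuous in $D$, with relative norms growing polynomially in $N$. By Duhamel's formula the canonical partition functions are twice continuously differentiable in $D$. The bound $U+A_2\hat N\ge c\hat N^2/V$ makes the sums over $N$ of their derivatives converge locally uniformly, so the same holds for $\Xi$. These bounds also justify the termwise differentiation that leads to Eq.~(\ref{key}).

\end{document}
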